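\documentclass[a4paper,11pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{definition}[thm]{Definition}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}
\newenvironment{prf}[1][]{\begin{trivlist}\item[]{\bf Proof#1. }}
{\hfill $\blacksquare$ \end{trivlist}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\ip}{\mathbin{\lrcorner}}

\begin{document}
\title{Generic finiteness of associative deformations:\\ a proof without the Hodge star}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\centerline{\textbf{Abstract}}
Let $Y$ be a compact associative submanifold for a closed $G_2$-structure $\phi$. In \cite{Ga}, D.~Gayet proved that a generic closed $G_2$-structure $\psi$ near $\phi$ has only finitely many associative submanifolds near $Y$. We give a simpler proof, based on an equation which is rational in $\psi$ and involves neither the metric of $\psi$ nor its Hodge star. Explicit exact perturbations of $\psi$ act by translations on a finite dimensional reduction of this equation, and Sard's theorem concludes. The generic set we obtain is open and dense.

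\section{Introduction}

On $\R^7$, write $dx_{ijk}=dx_i\wedge dx_j\wedge dx_k$ and let
$$\phi_0 = dx_{123}+ dx_{145}+ dx_{167}+ dx_{246}- dx_{257} - dx_{347}-dx_{356}.$$
A $G_2$-\textit{structure} on a 7-manifold $M$ is a smooth 3-form $\phi$ which equals $\phi_0$ in some basis of each tangent space. This is an open condition. We call such bases \textit{adapted}. They are orthonormal and positive for a metric $g$ and an orientation determined by $\phi$. The vector product is given by $g(u\times v,w)=\phi(u,v,w)$. A 3-plane is \textit{associative} if it is stable under this product, and a 3-dimensional submanifold is associative if all its tangent planes are.

The following classical fact is all the algebra we need, see \cite[Chapter IV]{HaLa}:
\begin{itemize}
\item[(A)] \textit{If $e_1,e_2,e_4$ are orthonormal and $e_4\perp e_1\times e_2$, then they are the first, second and fourth vectors of an adapted basis.}
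\end{itemize}
In that basis $e_3=e_1\times e_2$ and $e_5=e_1\times e_4$. Hence every associative plane is spanned by the first three vectors of an adapted basis, in which $e_1$ can be any unit vector of the plane and $e_4$ any unit normal vector.

\subsection{Genericity}

Throughout, $\phi$ is a closed $G_2$-structure on $M$, and $Y$ is a smooth compact $\phi$-associative submanifold without boundary, with normal bundle $\nu$.

\begin{definition}
For a $G_2$-structure $\psi$, the moduli space $\cM_{Y,\psi}$ consists of the smooth $\psi$-associative submanifolds which are isotopic to $Y$.
\end{definition}

By R.~McLean \cite{McL}, the deformations of $Y$ are governed by an elliptic operator of index zero. This operator can have a kernel, and $\cM_{Y,\phi}$ can be infinite near $Y$, as it is for $\mathbb T^3$ in the flat torus $\mathbb T^7$. The main genericity theorem of \cite{Ga}, suggested by D.~Joyce, says that a generic closed perturbation of $\phi$ removes this phenomenon.

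To state it, we give forms the topology of smooth convergence on compact sets. We fix $\alpha\in(0,1)$. A \textit{neighbourhood of $Y$} is a set of submanifolds containing the graphs of all sufficiently $C^{1,\alpha}$-small sections of $\nu$. The proof in \cite{Ga} uses instead a $W^{k,p}$ norm with $k>1+3/p$, which dominates the $C^{1,\alpha}$ norm for a suitable $\alpha$.

\begin{thm}[{\cite[Theorem 1.2]{Ga}}]\label{generic}
There are a neighbourhood $V$ of $Y$, an open neighbourhood $U$ of $\phi$ among closed $G_2$-structures, and an open dense subset $U'\subset U$, such that $\cM_{Y,\psi}\cap V$ is finite, possibly empty, for every $\psi\in U'$.
\end{thm}

The proof gives more. There is a fixed finite dimensional space of exact forms, supported near $Y$, almost every small element of which moves a given $\psi\in U$ into $U'$. Moreover, the submanifolds which are counted are unobstructed, see Remark \ref{unobstructed}.

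One can also ask for $V$ to be an open subset of $M$. The argument of \cite{Ga} does not address this stronger reading. It follows from Theorem \ref{generic} and the next statement, which we prove in the appendix.

\begin{prp}\label{tube}
Let $Y$ be connected and $V$ be any neighbourhood of $Y$. There is an open set $W\subset M$ containing $Y$ such that, for every closed $G_2$-structure $\psi$ close enough to $\phi$, all elements of $\cM_{Y,\psi}$ contained in $W$ belong to $V$.
\end{prp}

For a disconnected $Y$ this applies to each component, provided that the isotopies are taken inside $W$. We do not treat the boundary problems or the vanishing theorems of \cite{Ga}.

\subsection{The choice of an equation}

\textbf{Earlier proofs.} In \cite{Ga}, associativity is expressed through the 4-form $*_\psi\psi$. The equation is then a section of a Banach bundle, whose fibres depend on the metric of $\psi$. Its derivative along the submanifold is McLean's Riemannian computation. Its derivative along $\psi$ requires the differential of the nonlinear map $\psi\mapsto *_\psi\psi$, and with it the decomposition $\Lambda^3=\Lambda^3_1\oplus\Lambda^3_7\oplus\Lambda^3_{27}$.

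S.~Akbulut and S.~Salur \cite{AkSa} had obtained generic smoothness for a relaxed notion of associativity. A.~Doan and T.~Walpuski \cite[Section 2.5]{DoWa} take the closed 4-form itself as the parameter. This does not preserve the condition $d\psi=0$, so it does not give Theorem \ref{generic}.

\medskip\noindent
\textbf{The present proof.} The 3-form vanishes on the normal spaces of an associative submanifold. J.~Lotay \cite{Lo} pointed out that this condition is a determined system. Our observation is that the metric can be removed from it: the normal space of an associative plane $P$ consists of the vectors $v$ for which $v\ip\psi$ vanishes on $P$. The projection onto this space is given by Cramer's rule, and the resulting equation can be differentiated by inspection. None of the computations listed above is needed. A related splitting, with the roles of the two planes exchanged, is used by S.~Donaldson \cite[Section 2]{Do} for coassociative fibrations.

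The other ingredients are standard, and have counterparts in \cite{Ga}. They are the extension of a form along $Y$ to an exact one, and a reduction of Lyapunov--Schmidt type with as many parameters as obstructions. Besides (A), the proof of Theorem \ref{generic} quotes only linear elliptic theory, the implicit function theorem and Sard's theorem.

\section{Closed associative submanifolds}

\subsection{The operator $L$ and the deformation problem}

Let $\psi$ be a 3-form on a vector space, and $P$ a 3-plane on which it does not vanish. For a basis $e_1,e_2,e_3$ of $P$, put
\begin{equation}\label{q}
q(v)=v-\frac{\psi(v,e_2,e_3)\,e_1+\psi(e_1,v,e_3)\,e_2+\psi(e_1,e_2,v)\,e_3}{\psi(e_1,e_2,e_3)} .
\end{equation}
This is the only vector of $v+P$ whose contraction with $\psi$ vanishes on $P$, so the linear map $q$ does not depend on the basis.

Fix a compact tubular neighbourhood $N$ of $Y$, identified with a disc bundle in $\nu$ by the exponential map of $g$. A small section $s$ of $\nu$ has a graph $Y_s\subset N$, and we view $\nu_y$ as the vertical subspace of $T_{s(y)}M$. For $\psi$ near $\phi$, define
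\begin{equation}\label{F}
F(s,\psi)(y)=(q^*\psi)_{|\nu_y}\in\Lambda^3\nu_y^*,
\end{equation}
where $\psi$ is evaluated at $s(y)$ and $q$ is given by (\ref{q}) with $P=T_{s(y)}Y_s$. Let
$$\cE=C^{1,\alpha}(Y,\nu),\qquad \cF=C^{0,\alpha}(Y,\Lambda^3\nu^*),\qquad \cB=C^2(N,\Lambda^3T^*M).$$
In local trivializations, $F$ is a rational function of the first derivatives of $s$ and of the coefficients of $\psi\circ s$. The map $(s,\psi)\mapsto\psi\circ s$ is of class $C^1$ from $C^1\times C^2$ to $C^1$, and $C^{0,\alpha}$ is a Banach algebra. Hence $F$ is a $C^1$ map from a neighbourhood of $(0,\phi)$ in $\cE\times\cB$ to $\cF$.

\begin{lemma}\label{zero}
If $\psi$ is a $G_2$-structure and $Y_s$ is $\psi$-associative, then $F(s,\psi)=0$.
\end{lemma}
\begin{prf}
By (A), choose a basis adapted to $\psi$ in which $P$ is spanned by $e_1,e_2,e_3$. Then (\ref{q}) is the projection onto the span of $e_4,\dots,e_7$. Every monomial of $\phi_0$ contains $dx_1$, $dx_2$ or $dx_3$, so $q^*\psi=0$.
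\end{prf}
Since we only bound the number of associative submanifolds from above, we need no converse.

\begin{lemma}\label{elliptic}
The derivative $L=\partial_sF(0,\phi)$ is an elliptic operator of order one and of index zero.
\end{lemma}
\begin{prf}
The value $F(s,\phi)(y)$ is a smooth function of the 1-jet of $s$ at $y$, so $L$ is a first order operator with smooth coefficients. Let $\xi\in T_yY\simeq T_y^*Y$ and $n\in\nu_y$ be unit vectors. The symbol $\sigma(\xi)n$ is the derivative at $t=0$ of $F(ts,\phi)(y)$, for a section with $s(y)=0$ and $ds_y=\xi\otimes n$.

By (A), choose an adapted basis with $e_1=\xi$, $e_4=n$ and $e_2,e_3\in T_yY$. The tangent plane of $Y_{ts}$ at $y$ has the basis $e_1+te_4,e_2,e_3$, and (\ref{q}) reads
$$q(v)=v+t\,(v_7e_2+v_6e_3)\qquad\text{for }v\in\nu_y .$$
So $F(ts,\phi)(y)$ is obtained from $\phi_0$ by the substitution $dx_1=0$, $dx_2=t\,dx_7$, $dx_3=t\,dx_6$. Only $dx_{246}-dx_{347}$ contributes, and
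$$\sigma(\xi)n=2\,dx_{467}=-2\,e_5\ip dx_{4567}=-2\,(\xi\times n)\ip\vol_\nu .$$
Here $\vol_\nu=dx_{4567}$ is the volume form of $\nu$, for the orientations of $M$ and $Y$ given by $\phi$.

Identify $\nu$ with $\Lambda^3\nu^*$ by $m\mapsto-2\,m\ip\vol_\nu$. The symbol becomes $n\mapsto\xi\times n$, which is invertible and skew-symmetric. Thus $L$ is elliptic, and has the same symbol as its formal adjoint $L^*$. It follows that $\mathrm{index}\,L=\mathrm{index}\,L^*=-\mathrm{index}\,L$.
\end{prf}
By elliptic theory, $K=\ker L$ and $H=\ker L^*$ are finite dimensional spaces of smooth sections, and
\begin{equation}\label{fredholm}
\cF=L(\cE)\oplus H,\qquad \dim K=\dim H .
\end{equation}

\subsection{Varying the 3-form}

\begin{lemma}\label{exact}
There is a linear map $\tau\mapsto\hat\tau$ from $H$ to the smooth exact 3-forms on $M$ supported in $N$, such that $F(0,\phi+\hat\tau)=\tau$.
\end{lemma}
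\begin{prf}
View $\tau$ as a 3-form on $TM_{|Y}=TY\oplus\nu$ which vanishes as soon as one argument lies in $TY$. Extend it to a smooth 3-form $\theta$ supported in the interior of $N$. Doing so on a basis of $H$, we can make $\theta$ linear in $\tau$. Let $E$ be the radial vector field of $\nu$, and put
$$\hat\tau=\tfrac13\,d(E\ip\theta)=\tfrac13\,(\mathcal L_E\theta-E\ip d\theta).$$
The flow of $E$ fixes $Y$ and dilates $\nu$ by $e^t$. So at the points of $Y$ we have $E=0$ and $\mathcal L_E\theta=3\tau$, whence $\hat\tau=\tau$ there.

For $P=T_yY$, adding $\tau$ to $\phi$ changes no term of (\ref{q}), so $q$ is still the identity on $\nu_y$. Therefore $F(0,\phi+\hat\tau)=(\phi+\tau)_{|\nu}=\tau$.
\end{prf}

\begin{prf}[ of Theorem \ref{generic}]
Let $\Pi:\cE\to K$ be the $L^2$-orthogonal projection. Consider the system
\begin{equation}\label{system}
F(s,\psi+\hat\tau)=0,\qquad \Pi s=a,
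\end{equation}
with unknown $(s,\tau)\in\cE\times H$ and parameter $(a,\psi)\in K\times\cB$. For the parameter $(0,\phi)$ it has the solution $(0,0)$. By Lemma \ref{exact}, its derivative there with respect to the unknown is
$$(s,\tau)\mapsto(Ls+\tau,\Pi s),$$
which is an isomorphism onto $\cF\times K$ by (\ref{fredholm}).

The implicit function theorem gives open neighbourhoods $\cE_0\times H_0$ of $(0,0)$ and $K_0\times\cB_0$ of $(0,\phi)$ with the following property. For $(a,\psi)\in K_0\times\cB_0$, the system (\ref{system}) has exactly one solution
$$\big(s_\psi(a),\kappa_\psi(a)\big)\in\cE_0\times H_0 .$$
This solution is a $C^1$ function of $(a,\psi)$, and the derivative with respect to the unknown is invertible at it.

Fix a closed ball $B\subset K_0$ centred at $0$, and let
$$V=\{Y_s:\ s\in\cE_0,\ \Pi s\in B\}.$$
Let $U$ be the set of closed $G_2$-structures whose restriction to $N$ lies in $\cB_0$. Let $U'$ be the set of $\psi\in U$ such that the derivative of $\kappa_\psi:K_0\to H$ is invertible at each zero of $\kappa_\psi$ in $B$.

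\smallskip\noindent
\textit{Finiteness.} Let $\psi\in U'$ and $Y_s\in\cM_{Y,\psi}\cap V$. By Lemma \ref{zero}, $(s,0)$ solves (\ref{system}) for $a=\Pi s$. By uniqueness, $s=s_\psi(a)$ and $\kappa_\psi(a)=0$. Hence $\cM_{Y,\psi}\cap V$ injects into $\kappa_\psi^{-1}(0)\cap B$. This set is compact and discrete, so it is finite.

\smallskip\noindent
\textit{Openness.} The conditions $\kappa_\psi(a)=0$ and $\det d\kappa_\psi(a)=0$ define a closed subset of $B\times U$. Since $B$ is compact, its projection $U\setminus U'$ is closed in $U$.

\smallskip\noindent
\textit{Density.} Fix $\psi\in U$. For $\tau\in H$ small enough, $\psi+\hat\tau$ lies in $U$, and $\kappa_\psi(a)-\tau\in H_0$ for all $a$ near $B$. As $\tau\mapsto\hat\tau$ is linear, the pair $(s_\psi(a),\kappa_\psi(a)-\tau)$ solves (\ref{system}) for the parameter $(a,\psi+\hat\tau)$. By uniqueness,
$$\kappa_{\psi+\hat\tau}=\kappa_\psi-\tau\qquad\text{near }B .$$
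So $\psi+\hat\tau\in U'$ whenever $\tau$ is a small regular value of $\kappa_\psi$. Now $\kappa_\psi$ is a $C^1$ map between spaces of the same finite dimension. By Sard's theorem, almost every $\tau$ is a regular value.
\end{prf}

\begin{remark}\label{unobstructed}\upshape
For $\psi\in U'$, every $Y_s\in\cM_{Y,\psi}\cap V$ is unobstructed. Indeed, suppose $\partial_sF(s,\psi)u=0$. Then $(u,0)$ solves the linearization of (\ref{system}) in which $a$ varies by $\Pi u$, so that $u=ds_\psi(\Pi u)$ and $d\kappa_\psi(\Pi u)=0$. As $d\kappa_\psi$ is invertible at $\Pi s$, we get $u=0$.

On the other hand, the kernel of McLean's operator consists of the variations of $Y_s$ which move its tangent planes tangentially to the manifold of $\psi$-associative planes. The value of $F$ is a smooth function of the tangent plane, and it vanishes on this manifold by the proof of Lemma \ref{zero}. Such variations, taken along the fibres of $\nu$, therefore lie in $\ker\partial_sF(s,\psi)=\{0\}$. McLean's operator has index zero, so its cokernel vanishes too.
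\end{remark}

\section{Appendix: neighbourhoods in $M$}

Nothing in this section is used in the proof of Theorem \ref{generic}. We quote two results. First, let $\psi$ be a closed $G_2$-structure. A $\psi$-associative submanifold, oriented by $\psi$, has $\psi$ as its volume form and is minimal \cite{HaLa}. The second is the following form of Allard's regularity theorem.

\begin{thm}[\cite{Al}, see {\cite[Section 5]{Wh}}]\label{allard}
Let $g_n$ be metrics converging smoothly to $g$ near a compact connected submanifold $Y$ without boundary. Let $Y_n$ be compact $g_n$-minimal submanifolds without boundary, of the same dimension as $Y$. Assume that $\sup_{Y_n}\mathrm{dist}(\cdot,Y)\to0$, and that the volume measure of $Y_n$ converges weakly to that of $Y$. Then for large $n$, $Y_n$ is the graph of a normal section $s_n$, and $s_n\to0$ smoothly.
\end{thm}

\begin{prf}[ of Proposition \ref{tube}]
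Suppose the statement is false. Then there are closed $G_2$-structures $\psi_n\to\phi$, with metrics $g_n$, and submanifolds $Y_n\in\cM_{Y,\psi_n}\setminus V$ lying within distance $1/n$ of $Y$. Orient $Y_n$ by $\psi_n$, and let $\mu_n$ be its volume measure for $g_n$.

Since $\psi_n$ is closed and $Y_n$ is isotopic to the connected manifold $Y$, we have $\int_{Y_n}\psi_n=\pm\int_Y\psi_n$. Both integrals are positive for large $n$, so
\begin{equation}\label{mass}
\mu_n(Y_n)=\int_{Y_n}\psi_n=\int_Y\psi_n\longrightarrow\mathrm{Vol}(Y).
\end{equation}
Let $\pi:N\to Y$ be the projection. The inclusion of $Y_n$ in $N$ is homotopic to $\pi_{|Y_n}$, so $\int_{Y_n}\psi_n=\deg(\pi_{|Y_n})\int_Y\psi_n$. By (\ref{mass}), this degree is $1$.

At the points of $Y$, $d\pi$ is the orthogonal projection onto $TY$. Hence, for every continuous function $h\geq0$ on $Y$,
$$\int_Yh\,\vol_Y=\int_{Y_n}\pi^*(h\,\vol_Y)\leq(1+o(1))\int_{Y_n}h\circ\pi\;d\mu_n .$$
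So any weak limit of a subsequence of $(\mu_n)$ is a measure on $Y$ which dominates $\vol_Y$. By (\ref{mass}) it has the same total mass, hence it equals $\vol_Y$. Thus $\mu_n\to\vol_Y$, and Theorem \ref{allard} shows that $Y_n\in V$ for large $n$, a contradiction.
\end{prf}

\end{document}
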